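# Transmission statistics of random layered media from perfect transmission to the lower cutoff

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of random stacks of $N$ dielectric layers show a distribution $P(\ln T)$ that is universal at high transmission and falls as a power law near the minimum transmission. Here we derive one formula for the entire range. It is the universal distribution at a transmission-dependent length, multiplied by an explicit factor. We prove that its relative error is $O(1/N)$ uniformly in the transmission and the refractive index. The rate is optimal, and the bound holds exactly when $N\ge3$. A corresponding bound holds for multilayers with arbitrary indices. We then obtain the crossover function between universal and nonuniversal statistics. Universality is confined to a window around the typical transmission, and this window excludes $T=1$ in sufficiently long stacks. Finally, the exponent at the lower cutoff is shown to be $N-1/2$ for every $N$ and every index, and its amplitude and first correction are found.

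## 1. Introduction

Interference suppresses the passage of waves through disordered media [1]. In one dimension, the transmission $T$ fluctuates so strongly that its full probability distribution function (pdf) is needed. A stack of transparent plates with random spacings is among the simplest systems in which this can be studied [2].

In the limit of many weak scatterers, the pdf depends only on $s=\langle-\ln T\rangle$, the sample length in units of the mean free path [3,4]. With $T=1/\cosh^2(r/2)$, it is

$$
P_s(\ln T)=\frac{s^{-3/2}e^{-s/4}}{\sqrt{2\pi}\,T}\int_r^\infty\frac{t\,e^{-t^2/4s}\,dt}{\sqrt{\cosh t-\cosh r}} .\tag{1}
$$

Park, Davy, Gopar and Genack [5] examined stacks with a finite number $N$ of layers of index $n$. Their simulations follow Eq. (1) at high transmission for as few as three layers. Near the minimum transmission $T_m$, they found $P(\ln(T-T_m))\propto(T-T_m)^\alpha$. The fitted exponent was $\alpha=N-1/2$ for $N\le4$ and appeared to depend on $n$ for larger $N$. They derived the exponent for $N=1$ and gave a counting argument for other $N$. The crossover between the two segments was observed numerically.

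An exact expression for the pdf with identical scatterers was given by Perel' and Polyakov [6] and studied by Ng and Englert [7]. It is an oscillatory integral of Legendre functions, in which the tails and the cutoff arise from cancellation. The problem is equivalent to a random walk in the hyperbolic plane. For such walks with a smooth step density, local limit theorems bound the *absolute* deviation from the diffusive limit by $O(1/N)$ [8,9], which leaves the tails undetermined. Precise large deviations are known for products of random matrices with a fixed step distribution, away from the ends of the range [10]. Global estimates up to constant factors are known for certain discrete walks on trees and buildings [11]. We know of no earlier result that controls the relative error in $P(\ln T)$ over its whole support, or uniformly in the scattering strength.

In this article, we prove such a result and use it to determine where Eq. (1) holds. The derivation combines the classical Abel transform [12] with the saddle-point method of Daniels [13], whose uniformity for ordinary sums was studied by Jensen [14]. The use of a product over imaginary zeros follows Newman's treatment of correlation inequalities [15]. The results are presented in Sections 2–4 and proved in the appendices.

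## 2. Distribution of transmission in a finite stack

We consider a wave at normal incidence on a lossless stack with $M$ interfaces. Interface $j$ separates indices $n_{j-1}\ne n_j$ and has strength $a_j=|\ln(n_j/n_{j-1})|$. The round-trip phases in the $M-1$ layers are independent and uniform. Adding an interface of strength $a$ changes $r$ to $r'$, where [2,7]

$$
\cosh r'=\cosh r\cosh a+\sinh r\sinh a\cos\omega \tag{2}
$$

and $\omega$ is a uniform phase independent of $r$. The largest value of $r$ is $R=\sum_ja_j$, so that $T_m=1/\cosh^2(R/2)$. We define the effective number of interfaces as

$$
M_e=\sum_ja_j^2\Big/\max_ja_j^2 .
$$

The binary stack of Ref. [5] has $a_j=\ln n$ and $M_e=M=2N$.

Let $\mathsf P_\nu$ be the Legendre function, and set

$$
\varphi_z(a)=\mathsf P_{z-1/2}(\cosh a),\qquad K(\theta)=\sum_j\ln\varphi_\theta(a_j).
$$

As $\theta$ increases from $0$ to $\infty$, $K'(\theta)$ increases from $0$ to $R$. Each $T$ in $(T_m,1]$ therefore determines $\theta$ and a running length $\sigma$ through

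$$
K'(\theta)=r,\qquad \sigma=\frac{r}{2\theta},\tag{3}
$$

with $\sigma=K''(0)/2$ at $r=0$. Our formula for the pdf is

$$
\hat P(\ln T)=P_\sigma(\ln T)\,\sqrt{\frac{2\sigma}{K''(\theta)}}\;\exp\!\Big[K(\theta)-\sigma\big(\theta^2-\tfrac14\big)\Big],\tag{4}
$$

where $P_\sigma$ is Eq. (1) with $s$ replaced by $\sigma$. In the dense-weak-scattering limit, $K=s(\theta^2-\frac14)$, and Eq. (4) reduces to Eq. (1).

The main result is the following. *There are absolute constants $C$ and $M_0$ such that, for every stack with $M_e\ge M_0$,*

$$
\left|\ln\frac{P(\ln T)}{\hat P(\ln T)}\right|\le\frac{C}{M_e}\qquad\text{for all }T_m<T\le1 .\tag{5}
$$

*For binary stacks, Eq. (5) holds for all $N\ge3$ and all $n>1$. It fails for $N=1$ and $N=2$.*

The first statement is proved in Appendices A and B, and the other two in Appendix E. There is no restriction on $s$ or on the index contrast, and no neighborhood of either cutoff is excluded. The failure for one or two layers occurs because $P(\ln T)$ is then unbounded near $T=1$. The threshold $N=3$ coincides with the number of layers at which the universal segment was observed in Ref. [5].

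The rate in Eq. (5) cannot be improved. Appendix D shows that, for a binary stack of any index,

$$
\lim_{T\to T_m}\frac{P}{\hat P}=\frac{\sqrt{2\pi}\,N^{N-1}e^{-N}}{\Gamma(N-\frac12)}=1-\frac{11}{24N}+O(N^{-2}).\tag{6}
$$

This ratio is about $0.85$ for three layers and $0.91$ for five.

## 3. Crossover between universal and nonuniversal statistics

We now compare the pdf of a binary stack with Eq. (1). The reflectivity of an interface is $\rho=(n-1)^2/(n+1)^2$. Let

$$
\lambda_1=-\ln(1-\rho),\qquad \lambda_2=\sum_{k\ge1}\rho^k/k^2 .
$$

Then $s=2N\lambda_1$ [2,6]. We define

$$
\chi=\sqrt{\frac{\lambda_1}{\lambda_2}},\qquad 
\xi=\Big(\frac1{\lambda_2}-\frac1{\lambda_1}\Big)\frac{(r^2-s^2)^2}{32Ns^2}.\tag{7}
$$

*There are absolute constants $C$ and $N_0$ such that, for all $N\ge N_0$, all $n>1$ and all $0<T\le1$,*

$$
\left|\frac{P(\ln T)}{\chi\,P_s(\ln T)}-e^{-\xi}\right|\le C\min\{N^{-1/2},\ \xi+N^{-1}\}.\tag{8}
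$$

This is proved in Appendix C. The crossover for all large stacks is thus described by the single function $e^{-\xi}$.

For weak interfaces, $\chi\to1$ and $\xi\simeq(r^2-s^2)^2/(128Ns^2)$. Equation (8) then gives a necessary and sufficient condition for universality. Along any sequence with $N\to\infty$ and $\rho\to0$,

$$
\frac{P(\ln T)}{P_s(\ln T)}\to1\quad\Longleftrightarrow\quad\frac{|r^2-s^2|}{s\sqrt N}\to0 .\tag{9}
$$

In thin samples with $s\sqrt N\ll1$, the crossover $\xi=1$ lies at $-\ln T\simeq2s\sqrt{2N}$. At fixed $s$ and large $N$, it lies at $r/R\simeq(2/N)^{1/4}$. Most of the range of $r$ is then outside the universal segment, and is described by Eq. (4).

The universal window also has a second edge. At $T=1$, $\xi\simeq s^2/(128N)$, so that high transmission is itself nonuniversal once $s\gg\sqrt N$. For the glass of Ref. [5], with $n=1.5217$, Eq. (7) gives $\chi\approx1.005$ and $\xi\approx6\times10^{-5}N$ at $T=1$. The second edge thus appears only at about $10^4$ layers, well beyond the stacks studied there.

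## 4. Statistics near the minimum transmission

Let $\eta=(T-T_m)/T_m$ and $\zeta=\tanh(R/2)$. *For every stack with $M\ge2$,*

$$
\mathrm{Prob}\big[T<T_m(1+\eta)\big]=A\Big(\frac{\eta}{\zeta}\Big)^{\alpha}\big[1+\gamma\eta+O(\eta^2)\big],\qquad \alpha=\frac{M-1}{2},\tag{10}
$$

*where the bracket is analytic near $\eta=0$, and*

$$
A=\frac{\sqrt{2\pi\sinh R}}{\Gamma(\alpha+1)\prod_j\sqrt{2\pi\sinh a_j}},\qquad
\gamma=\frac{\sum_j\coth a_j-(2M-1)\coth R}{4(M+1)\zeta}-\alpha\,\frac{3\zeta^2-1}{4\zeta^2}.\tag{11}
$$

The proof is in Appendix D. Here the remainder may depend on the stack.

For binary stacks, $\alpha=N-1/2$ for all $N$ and $n$. The true exponent therefore has no dependence on the index. The slope of $\ln P(\ln(T-T_m))$ against $\ln(T-T_m)$ at finite $\eta$ is, however,

$$
\alpha+(1+1/\alpha)\,\gamma\,\eta+O(\eta^2),\tag{12}
$$

which does depend on $n$. For five glass layers, it is approximately $4.5-2.5\eta$. For this glass, the leading term of Eq. (10) at $\eta=0.1$ is about $7\times10^{-8}$ for $N=5$ and $5\times10^{-12}$ for $N=7$. The asymptotic range thus quickly becomes inaccessible to sampling. This is a likely explanation of the drift reported in Ref. [5], although we have not reanalyzed those fits.

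## 5. Conclusion

The pdf of transmission through a stack with random phases is the universal pdf at a running length, times a factor built from Legendre functions. The relative error is of order $1/N$ from perfect transmission down to the lower cutoff, at any index contrast. The universal and power-law segments found in Ref. [5] are two limits of this formula. The universal segment is the window of Eq. (9), and the cutoff exponent is half the number of random phases.

We have not evaluated the absolute constants in Eqs. (5) and (8). For small $N$, the content of Eq. (5) is its uniformity in $n$ and $T$. Absorption and transverse nonuniformity lie outside the model.

## Appendix A. Integral representation and estimates for one interface

Below, $c$ and $C$ are positive absolute constants that may change from line to line. We write $x\asymp y$ when $cy\le x\le Cy$.

**Abel representation.** The Mehler–Dirichlet formula is

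$$
\varphi_z(a)=\int_{-a}^ae^{zt}h_a(t)\,dt,\qquad h_a(t)=\frac{1}{\pi\sqrt{2(\cosh a-\cosh t)}},\tag{A1}
$$

with $h_a=0$ for $|t|\ge a$. By the Legendre addition theorem, the average of $\varphi_z(r')$ over $\omega$ in Eq. (2) is $\varphi_z(r)\varphi_z(a)$ [7]. Hence $\langle\varphi_z(r)\rangle=\prod_j\varphi_z(a_j)$. Uniqueness of the Laplace transform gives

$$
\langle h_r(t)\rangle=F(t),\qquad F=h_{a_1}*\cdots*h_{a_M}.
$$

The integral of $h_r(t)\sinh t\,(\cosh t-\cosh r_0)^{-1/2}$ over $t>r_0$ is $2^{-1/2}$ if $r>r_0$, and zero otherwise. Therefore

$$
\mathrm{Prob}[r>r_0]=\sqrt2\int_{r_0}^R\frac{F(t)\sinh t\,dt}{\sqrt{\cosh t-\cosh r_0}} .\tag{A2}
$$

When $F$ is continuously differentiable, we set $g=-F'$, integrate by parts, and differentiate with respect to $\cosh r_0$. This gives

$$
P(\ln T)=\frac{2\sqrt2}{T}\int_r^R\frac{g(t)\,dt}{\sqrt{\cosh t-\cosh r}} .\tag{A3}
$$

The kernel is positive, so a relative error bound for $g$ passes to $P$.

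**Tilted distribution.** For $\theta\ge0$, let $X$ have density $e^{\theta t}h_a(t)/\varphi_\theta(a)$. Put

$$
Y=X-\langle X\rangle,\qquad \psi(y)=\langle e^{iyY}\rangle,\qquad w=\frac{a}{1+\theta a}.
$$

We show that, for all $a>0$, $\theta\ge0$ and real $y$,

$$
\begin{gathered}
\langle Y^2\rangle\asymp w^2,\qquad \langle Y^4\rangle\le Cw^4,\\
|\psi(y)|\le(1+cw^2y^2)^{-1/8},\qquad |\mathrm{Im}\,\psi(y)|\le C\theta w^4|y|^3 .
\end{gathered}\tag{A4}
$$

Let $b(y)=(1-e^{-y})^{-1/2}$. This function is decreasing and log-convex, while $\sqrt y\,b(y)$ is increasing. In terms of $b$,

$$
h_a(a-y)=\pi^{-1}e^{-a/2}\,b(y)\,b(2a-y).\tag{A5}
$$

The variable $U=(a-X)/w$ lies in $(0,u_0)$, with $u_0=2(1+\theta a)$. Its density $f(u)$ is proportional to

$$
e^{-\theta wu}\,\frac{b(wu)}{b(w)}\,\frac{b(2a-wu)}{b(2a)} .
$$

This expression is at least $e^{-1}$ on $(0,1)$. It is at most $e^{2-u}(1+u^{-1/2})(1-u/u_0)^{-1/2}$ on $(0,u_0)$. Its integral is thus $\asymp1$. The moment bounds in Eq. (A4) follow, as do

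$$
\langle U\rangle\asymp1,\qquad \varphi_\theta(a)e^{-\theta a}\asymp e^{-a/2}b(a)\,w\,b(w).\tag{A6}
$$

Since $f\ge c$ on $(0,1)$, its Fourier transform satisfies $|\hat f(v)|\le1-c\min(v^2,1)$. Also, $f$ is convex and is bounded by $C[u^{-1/2}+(u_0-u)^{-1/2}]$. For $|v|>1$, the two end intervals of length $1/|v|$ have mass at most $C|v|^{-1/2}$. On the remaining interval, $f$ has at most two monotone pieces, and integration by parts gives the same bound. Thus $|\hat f(v)|\le C|v|^{-1/2}$. The two bounds on $\hat f$ together give the bound on $|\psi|$.

Finally, $\mathrm{Im}\,\psi=\langle\sin yY-yY\rangle$, so $|\mathrm{Im}\,\psi|\le Cw^3|y|^3$. This suffices when $\theta a\ge1$, since then $\theta w\ge1/2$. For $\theta a\le1$, we use the fact that $\mathrm{Im}\,\psi$ vanishes at $\theta=0$ by symmetry. Its derivative with respect to $\theta$ is

$$
\langle Y(\sin yY-yY)\rangle-y\langle Y^2\rangle\langle\cos yY-1\rangle .
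$$

This is at most $Ca^4|y|^3$ in magnitude because $|Y|\le2a$. As $a\le2w$ in this range, Eq. (A4) is proved.

**Zeros.** The function $\varphi_z(a)$ is even, entire and of exponential type in $z$. At a zero, $\frac14-z^2$ is a Dirichlet eigenvalue of a hyperbolic disk of radius $a$, so $z^2$ is real. Equation (A1) excludes real zeros and imaginary zeros with $|z|\le\pi/2a$. Hadamard's theorem then gives

$$
\varphi_z(a)=\varphi_0(a)\prod_{k\ge1}\Big(1+\frac{z^2}{\kappa_k^2}\Big),\qquad \frac{\pi}{2a}<\kappa_k\le\frac{k\pi}{a}.\tag{A7}
$$

The upper bound follows from Sturm comparison, since $\sqrt{\sinh r}\,\varphi_{i\kappa}(r)$ solves $v''+[\kappa^2+(2\sinh r)^{-2}]v=0$.

Let $w_*=\max_jw_j$, and let sums over $\kappa$ include the zeros of all interfaces. Equations (3) and (A7) give

$$
\sigma=\sum_\kappa\frac1{\theta^2+\kappa^2},\qquad \frac{d\sigma}{d\theta}=-2\theta S,\qquad S\equiv\sum_\kappa\frac1{(\theta^2+\kappa^2)^2}\le2w_*^2\sigma .\tag{A8}
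$$

## Appendix B. The uniform approximation

**Saddle point for $g$.** Fix $t=K'(\theta)$, and put $V=\sum_jw_j^2$ and $m=V/w_*^2$. Since $w_j/w_*\ge a_j/\max_ia_i$, we have $m\ge M_e$. Equation (A4), including its limit $y\to0$, gives

$$
K''\asymp V,\qquad |K'''|\le C\theta w_*^2V\le Cw_*V.\tag{B1}
$$

Let $\Psi=\prod_j\psi_j$. By concavity of the logarithm, the product of the $|\psi_j|$ with at most one factor omitted is bounded by

$$
E(y)=(1+cw_*^2y^2)^{-(m-1)/8}.
$$

For $m$ above an absolute constant, $\int|y|^kE\,dy\le CV^{-(k+1)/2}$ for $0\le k\le4$. Hence $F$ is continuously differentiable, and Fourier inversion gives

$$
g(t)=\frac{e^{K-\theta t}}{2\pi}\Big[\theta\int\Psi\,dy-\int y\,\mathrm{Im}\,\Psi\,dy\Big].\tag{B2}
$$

For $|y|\le c_1/w_*$, with $c_1$ a small constant, the moment bounds imply

$$
\ln\Psi=-\tfrac12K''y^2-\tfrac i6K'''y^3+O(w_*^2Vy^4).
$$

The last two terms are together at most $K''y^2/4$ in magnitude. Therefore

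$$
\Psi=e^{-K''y^2/2}\big(1-\tfrac i6K'''y^3\big)+O\big(w_*^2(Vy^4+V^2y^6)e^{-K''y^2/4}\big).
$$

The cubic term integrates to zero. The range $|y|>c_1/w_*$ contributes $O(e^{-cm}V^{-1/2})$ by the bound $E$. Thus $\int\Psi\,dy=\sqrt{2\pi/K''}\,[1+O(1/m)]$.

For the second integral in Eq. (B2), we use

$$
|\mathrm{Im}\,\Psi|\le\sum_j|\mathrm{Im}\,\psi_j|\prod_{i\ne j}|\psi_i|\le C\theta w_*^2V|y|^3E(y).
$$

This integral is therefore $O(\theta V^{-1/2}/m)$. The factor $\theta$ preserves the relative accuracy as $t\to0$. With $I=\theta t-K$, we obtain, uniformly on $0<t<R$,

$$
g(t)=G(t)\,[1+O(1/M_e)],\qquad G(t)=\frac{\theta\,e^{-I}}{\sqrt{2\pi K''}} .\tag{B3}
$$

**The Abel integral.** We take $q=t^2/4$ as the variable. Then $dq/d\theta=\theta\sigma K''$ and $dI/dq=1/\sigma$. Equations (A8) and (B1) give

$$
0<-\frac{d\sigma}{dq}=\frac{2S}{\sigma K''}\le\frac C{M_e},\qquad \Big|\frac{d\ln K''}{dq}\Big|\le\frac{C}{M_e\sigma}.\tag{B4}
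$$

Let $B(q)=G/t=e^{-I}/(2\sigma\sqrt{2\pi K''})$, with $B=0$ for $t\ge R$. There is then an $\varepsilon=C/M_e$, which we may take below $1/2$, such that

$$
0<-\frac{d\sigma}{dq}\le\varepsilon,\qquad \Big|\sigma\frac{d\ln B}{dq}+1\Big|\le\varepsilon .
$$

Denote values at $t=r$ by a subscript $0$, and put $x=(q-q_0)/\sigma_0\ge0$. We have $1-\varepsilon x\le\sigma/\sigma_0\le1$. Since $\sigma\to0$ as $t\to R$, that endpoint lies at $x\ge1/\varepsilon$. Integrating the inequality for $B$ gives

$$
(1-\varepsilon x)_+^{1+1/\varepsilon}\le B/B_0\le e^{-(1-\varepsilon)x}.\tag{B5}
$$

Define

$$
W(x)=\big[\cosh\sqrt{r^2+4\sigma_0x}-\cosh r\big]^{-1/2},\qquad J(\sigma_0)=\int_0^\infty e^{-x}W(x)\,dx,
$$

and let $\mu$ be the probability measure $e^{-x}W\,dx/J$. The function $\cosh\sqrt{\,\cdot\,}$ is convex, so $\sqrt x\,W(x)$ is decreasing. Consequently $\mu$ is stochastically smaller than the gamma distribution $e^{-x}dx/\sqrt{\pi x}$.

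After multiplication by $e^x$, the lower bound in Eq. (B5) is nonincreasing and the upper bound is increasing. Their averages can therefore be bounded by gamma averages:

$$
(1+2\varepsilon)^{-1/2}\le\frac{\Gamma(2+1/\varepsilon)}{\sqrt\varepsilon\,\Gamma(\frac52+1/\varepsilon)}\le\int e^x\frac{B}{B_0}\,d\mu\le(1-\varepsilon)^{-1/2}.
$$

The first inequality is $\Gamma(y+\frac12)\le\sqrt y\,\Gamma(y)$. We insert this estimate and Eq. (B3) into Eq. (A3), using $t\,dt=2\sigma_0\,dx$. With all quantities now evaluated at $t=r$,

$$
P(\ln T)=\frac2T\,\frac{e^{-I}J(\sigma)}{\sqrt{\pi K''}}\,[1+O(1/M_e)].\tag{B6}
$$

The same substitution in Eq. (1) gives

$$
P_\sigma(\ln T)=\frac2T\,\frac{e^{-\sigma/4-q/\sigma}J(\sigma)}{\sqrt{2\pi\sigma}} .\tag{B7}
$$

Since $q=\theta^2\sigma^2$, the leading term of Eq. (B6) is $\hat P$. This proves Eq. (5) for $M_e\ge M_0$.

## Appendix C. The crossover function

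Let all $a_j=a$. Laplace's integral writes $\mathsf P_\nu(\cosh a)$ as the phase average of $[\,|1+\sqrt\rho\,e^{i\omega}|^2/(1-\rho)\,]^\nu$. Expanding the logarithm in a Fourier series gives, at $\theta=1/2$,

$$
K=0,\qquad r=\sigma=M\lambda_1=s,\qquad K''=2M\lambda_2 .
$$

Put $\beta(q)=-d\sigma/dq=2S/(\sigma K'')$. The identity $K''=2\sigma-4\theta^2S$ shows that its value at $\theta=1/2$ is

$$
\beta_s=\frac2M\Big(\frac1{\lambda_2}-\frac1{\lambda_1}\Big).
$$

Thus $\xi=\beta_s(q-s^2/4)^2/(2s^2)$.

We next show that $\beta\asymp1/M$ for all $a$ and $\theta$. Keeping the zeros with $k\le1+\theta a$ in Eq. (A7) gives $\sigma\ge cMaw$ and $S\ge cMaw^3$. The bound $K'\le M\min(a,a^2\theta)$ gives $\sigma\le Maw$. Together with $K''\asymp Mw^2$ and Eq. (B4), these yield

$$
\sigma\asymp Maw,\qquad \beta\asymp1/M.\tag{C1}
$$

Also, $|d\ln S/d\theta|\le8\theta w^2$. The logarithmic derivatives of $K''$ and $\beta$ with respect to $q$ are therefore $O(1/M\sigma)$, and hence at most $C|d\ln\sigma/dq|$. With $u=\sigma/s$, it follows that

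$$
\Big|\ln\frac{K''}{2M\lambda_2}\Big|+\Big|\ln\frac\beta{\beta_s}\Big|\le C|\ln u|.\tag{C2}
$$

At fixed $r$, $d\ln J/d\ln\sigma=-1+\int x\,d\mu$, which lies between $-1$ and $-1/2$. Dividing Eq. (B6) by Eq. (B7) taken at length $s$ now gives

$$
\frac{P}{\chi P_s}=\exp\big[-D+O(|\ln u|+1/M)\big],\qquad D=I-\frac qs-\frac s4 .\tag{C3}
$$

The function $D$ vanishes at $u=1$, and $dD/dq=1/\sigma-1/s$. Since $dq=-s\,du/\beta$,

$$
D=\int_u^1\Big(\frac1v-1\Big)\frac{dv}{\beta},\qquad \xi=\frac{\beta_s}2\Big(\int_u^1\frac{dv}\beta\Big)^2 .
$$

By Eq. (C1), $D\asymp M(u-1-\ln u)$ and $\xi\asymp M(1-u)^2$.

Suppose first that $|1-u|\le1/2$. By Eq. (C2), both $D$ and $\xi$ equal $(1-u)^2[1+O(|1-u|)]/(2\beta_s)$. The left side of Eq. (8) is then at most

$$
C\big(M|1-u|^3+|1-u|+M^{-1}\big)e^{-cM(1-u)^2}.
$$

This is bounded by both $CM^{-1/2}$ and $C(\xi+M^{-1})$.

If $|1-u|>1/2$, then $D\ge cM(1+|\ln u|)$ and $\xi\ge cM$. For large $M$, both terms on the left of Eq. (8) are at most $e^{-cM}$. For $T\le T_m$, we have $P=0$ and again $\xi\ge cM$. This proves Eq. (8).

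## Appendix D. Expansion at the lower cutoff

Let $r_0=R-\delta$, with $\delta<\min_ja_j$. In Eq. (A2), write $t=r_0+y_0$, and write the argument of the $j$th factor in the convolution as $a_j-y_j$. The integration is then over $y_0,\dots,y_M>0$ with $\sum_{j=0}^My_j=\delta$. The factors are

$$
h_{a_j}(a_j-y_j)=\frac{1+\frac14y_j\coth a_j+\cdots}{\pi\sqrt{2y_j\sinh a_j}},
$$

$$
\frac{\sinh t}{\sqrt{\cosh t-\cosh r_0}}=\sqrt{\frac{\sinh R}{y_0}}\,\Big[1+\big(\tfrac34y_0-\tfrac12\delta\big)\coth R+\cdots\Big].
$$

The series are analytic near the origin. Dirichlet's integral of $\prod_{j=0}^My_j^{-1/2}$ over the simplex is $\pi^{(M+1)/2}\delta^\alpha/\Gamma(\alpha+1)$. Under this weight, each $y_j$ has mean $\delta/(M+1)$. Hence

$$
\mathrm{Prob}[r>R-\delta]=A\delta^\alpha\Big[1+\frac{\sum_j\coth a_j-(2M-1)\coth R}{4(M+1)}\,\delta+\cdots\Big],\tag{D1}
$$

with an analytic bracket. The relation $1+\eta=[\cosh(\delta/2)-\zeta\sinh(\delta/2)]^{-2}$ has the analytic inverse

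$$
\delta=\frac\eta\zeta\Big[1-\frac{3\zeta^2-1}{4\zeta^2}\,\eta+\cdots\Big].
$$

Substitution gives Eqs. (10) and (11). Applying $\eta\,d/d\eta$ gives $P(\ln(T-T_m))$, and hence Eq. (12).

To obtain Eq. (6), let $\theta\to\infty$ in a binary stack. Each $\theta(a-X_j)$ tends, with its moments, to a gamma variable of shape $1/2$. With $\delta=R-r$,

$$
\theta\delta\to N,\qquad\theta^2K''\to N,\qquad e^{-I}\sim e^N(2\pi\theta\sinh a)^{-N},\qquad J\sim\sqrt{\pi\theta/\sinh R}.
$$

Equation (D1) gives $P\sim(2/T)\,\alpha A\delta^{\alpha-1}/\sinh R$. Dividing by the leading term of Eq. (B6) gives Eq. (6).

## Appendix E. Binary stacks with few layers

It remains to prove $P\asymp\hat P$ for each of the finitely many even $M$ with $6\le M<M_0$. Constants in this appendix may depend on $M$, but not on $a$ or $r$. Let $p=TP/2$ be the density of $\cosh r$, and put $\hat p=T\hat P/2$ and $\delta=R-r$. Define

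$$
\Xi(r)=\varphi_0(r)\asymp(1+r)e^{-r/2},\qquad \Lambda(y)=\big[e^{-a/2}b(a)\,y\,b(y)\big]^M .
$$

The estimate of $\Xi$ is Eq. (A6) at $\theta=0$.

**Size of $\hat p$.** The Davies–Mandouvalos theorem [16, Theorem 3.1] states that the heat kernel of the hyperbolic plane at time $\sigma$ is

$$
\asymp\sigma^{-1}(1+r)(1+r+\sigma)^{-1/2}e^{-\sigma/4-r/2-r^2/4\sigma}
$$

for all $\sigma>0$ and $r\ge0$. This kernel is a constant multiple of $TP_\sigma$. By Eq. (B7), $J(\sigma)\asymp\Xi(r)[\sigma(1+r+\sigma)]^{-1/2}$.

Equations (A4), (A6) and (C1) give $\delta\asymp w$, $K''\asymp\delta^2$, $\sigma\asymp a\delta$ and $e^{-I}\asymp\Lambda(\delta)$. Therefore

$$
\hat p\asymp\frac{\Lambda(\delta)}{\delta\sqrt{\delta(1+\delta)\sinh r}}\quad(\delta\le a),\qquad\quad
\hat p\asymp\frac{\Xi(a)^M\,\Xi(r)}{a^2(1+a)}\quad(\delta\ge a).\tag{E1}
$$

We show that $p$ obeys the same estimates.

**The range $\delta\le a$.** For $y\le a$, Eq. (A5) gives an integral over the unit simplex,

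$$
F(R-y)=\Big(\frac{e^{-a/2}}{\pi}\Big)^My^{M/2-1}\int\prod_{j=1}^M\big[\sqrt y\,b(yv_j)\,b(2a-yv_j)\big]\,dv .
$$

Since $b(y)\le b(yv)\le b(y)/\sqrt v$, we have $F(R-y)\asymp\Lambda(y)/y$. The logarithmic derivative of each bracket with respect to $y$ lies between $0$ and $1/y$. Hence $g(R-y)\asymp\Lambda(y)/y^2$. This last function is increasing, and changes by a bounded factor when $y$ is halved.

Also, $\cosh(r+y)-\cosh r\asymp\sinh r\sinh y$ for $y\le r$. Equation (A3) therefore gives

$$
p\asymp\frac{\Lambda(\delta)}{\delta^2\sqrt{\sinh r}}\int_0^\delta\frac{dy}{\sqrt{\sinh y}} .
$$

The integral is $\asymp\sqrt{\delta/(1+\delta)}$, in agreement with Eq. (E1).

**Upper bound for $\delta\ge a$.** Mehler–Fock inversion gives [6,7]

$$
p(r)=\int_0^\infty k\tanh(\pi k)\,\varphi_{ik}(r)\,\varphi_{ik}(a)^M\,dk .\tag{E2}
$$

Equation (A1) implies $|\varphi_{ik}|\le\Xi$. Let $Q(k)=k^2/(1+k)\asymp k\tanh\pi k$. Since $h_a$ increases on $(0,a)$, the second mean value theorem gives, for $k\ge1/a$,

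$$
|\varphi_{ik}(a)|\le C\int_{a-1/k}^ah_a\,dt\le C\,\Xi(a)\sqrt{Q(1/a)/Q(k)} .
$$

In this range $Q(k)\ge ka\,Q(1/a)$. For $M>4$, the integral in Eq. (E2) thus converges absolutely and is at most $C\,\Xi(r)\Xi(a)^MQ(1/a)/a$. This is the required upper bound. The same estimate shows $|\varphi_{ik}(a)|^M=O(k^{-3})$, so that $F$ is continuously differentiable, as used above.

**Lower bound for $\delta\ge a$.** By Eq. (2), the density of $r'$ on $|r-a|<r'<r+a$ is

$$
\frac{\sinh r'}{2\pi\sqrt{\prod_{i=0}^3\sinh d_i}},\qquad d_0=\frac{r+a+r'}2,\quad (d_1,d_2,d_3)=(d_0-r',\ d_0-a,\ d_0-r).
$$

Two of the $d_i$ are at most $\min(r,a)$, and all are at most $2\max(r,a)$. Using $\sinh x\asymp xe^x/(1+x)$, we find that this density is at least

$$
c\,\frac{\Xi(r)\Xi(a)}{\Xi(r')}\,\frac{r'}{2ra}.
$$

The last factor is the radial transition density of an isotropic flight in three Euclidean dimensions with step $a$. For $m\ge5$ steps, the spatial density of that flight is continuous and positive inside the ball of radius $ma$. By scaling, its radial density is at least $cr^2/a^3$ for $r\le(m-\frac12)a$.

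On iterating the inequality, the ratios of $\Xi$ telescope. Since $\Xi(r)^2\sinh r\asymp r(1+r)$, the density $p_m$ of $\cosh r$ after $m$ interfaces satisfies

$$
p_m(r)\ge c\,\frac{\Xi(a)^m\,\Xi(r)}{a^3}\,\frac r{1+r},\qquad r\le(m-\tfrac12)a.\tag{E3}
$$

With $m=M$, this proves the lower bound for $r\ge\frac12\min(1,a)$.

For smaller $r$, we use the fact that $p_M(r)$ is the average of $p_{M-1}(r')$ over $\omega$ in Eq. (2). There $r'\asymp a$, $r'\le3a/2$ and $\Xi(r')\asymp\Xi(a)$, while $\Xi(r)\asymp1$. Equation (E3) with $m=M-1$ gives the same lower bound. This completes the proof of Eq. (5) for $N\ge3$.

**One or two layers.** If $p$ were bounded near $r=0$, its average against the heat kernel would remain bounded as $\sigma\to0$. That average is proportional to

$$
\int_0^\infty k\tanh(\pi k)\,e^{-\sigma(k^2+1/4)}\,\varphi_{ik}(a)^M\,dk .
$$

At large $k$, $\varphi_{ik}(a)=\sqrt{2/(\pi k\sinh a)}\,[\cos(ka-\pi/4)+O(1/k)]$. For $M=2$ and $M=4$, the integrand is nonnegative and the integral diverges as $\sigma\to0$. Since $\hat P$ is bounded near $T=1$, Eq. (5) fails in these two cases.
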